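# Partial segregation with ternary interactions: endpoint Hölder estimates and regularity of triple junctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $d\ge3$ densities competing three by three, and the partially segregated harmonic maps associated with them. In every dimension we prove an interior $C^{0,3/4}$ estimate, independent of the competition parameter, for all solutions of the system. No minimality or sign condition is assumed, and the exponent is optimal. The same estimate holds for constrained energy minimizers. For three densities, we show that minimizers are of class $C^{1,\delta}$ in a conformal coordinate on the target. Moreover, the triple points of lowest frequency form a smooth manifold of codimension two, along which three interfaces meet at equal angles.

## 1. Introduction

Let $N\ge2$, $d\ge3$, and let $\Omega\subset\mathbb R^N$ be a domain. This paper concerns harmonic maps into
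$$\Sigma_d:=\{p\in[0,\infty)^d:\ p_ip_jp_k=0\text{ for all distinct }i,j,k\}.$$
We call $v\in H^1_{\rm loc}(\Omega,\Sigma_d)$ a *minimizer* if no compactly supported variation with values in $\Sigma_d$ lowers its Dirichlet energy.

For $d=3$, Soave and Terracini [ST2, Theorem 1.1] proved that minimizers are of class $C^{0,3/4}$. They also showed that the free boundary $\bigcup_i\partial\{v_i>0\}$ is smooth outside a set of dimension at most $N-2$. That set contains the *triple points*, where $v=0$, and its structure in higher dimension was left undetermined.

To describe it we use a coordinate on $\Sigma_3$. Let $\psi$ be the $2\pi$-periodic function equal to $\sin(3\theta/4)$ on $[0,4\pi/3]$ and to $0$ on $[4\pi/3,2\pi]$. Set
$$\Psi(\rho e^{\mathrm i\theta}):=\rho^{3/4}\big(\psi(\theta),\psi(\theta-\tfrac{2\pi}3),\psi(\theta-\tfrac{4\pi}3)\big).$$
This is a homeomorphism from $\mathbb C$ onto $\Sigma_3$. Rotation by $2\pi/3$ permutes its components cyclically, and
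$$\Psi_3+\mathrm i(\Psi_1-\Psi_2)=\zeta^{3/4}\quad\text{in }\{\Psi_3>0\}=\{|\arg\zeta|<2\pi/3\}.\tag{1.1}$$

**Theorem 1.1.** *Let $v\not\equiv0$ be a minimizer.*

(i) *For every $N\geq2$ and $d\ge3$ we have $v\in C^{0,3/4}_{\rm loc}(\Omega)$, and the exponent is optimal.*

*Let now $d=3$ and $f:=\Psi^{-1}\circ v$. There is $\delta=\delta(N)>0$ for which the following hold.*

(ii) *$f\in C^{1,\delta}_{\rm loc}(\Omega,\mathbb C)$.*

(iii) *At a triple point, either $\nabla f\ne0$ and the Almgren frequency equals $3/4$, or $\nabla f=0$ and the frequency is at least $\frac34(1+\delta)$.*

(iv) *The set $\mathcal J=\{f=0,\ \nabla f\neq0\}$ is a $C^\infty$ manifold of dimension $N-2$. Near each of its points the free boundary consists of three hypersurfaces with common boundary $\mathcal J$. They are $C^{1,\kappa}$ up to $\mathcal J$ for every $\kappa<1/2$, and they meet at angles of $2\pi/3$.*

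Since $v=\Psi\circ f$, part (ii) strengthens the $C^{0,3/4}$ regularity of [ST2].

### 1.1. Uniform bounds for competing systems

Fix symmetric coefficients $a_{ijk}>0$ and consider, for $\beta\geq0$,
$$\Delta U_i=\beta\,U_i\sum_{j<k,\ j,k\ne i}a_{ijk}U_j^2U_k^2,\qquad i=1,\dots,d.\tag{1.2}$$

**Theorem 1.2.** *There is $C=C(N,d,(a_{ijk}))$ such that, for every $\beta\ge0$, every classical solution of (1.2) in $B_1$ satisfies*
$$[U]_{C^{0,3/4}(B_{1/2})}\le C\operatorname{osc}_{B_1}U .$$
*The same estimate holds for minimizers. It is false for any larger exponent.*

By scaling, every entire solution with $|U(x)|=o(|x|^{3/4})$ is constant.

### 1.2. Comparison with earlier work

For $d=3$, uniform bounds in $C^{0,\alpha}$ with $\alpha<3/4$ are proved in [ST1, ST2] for positive, locally minimizing solutions. The endpoint is posed as an open problem in [ST2, Remark 1.8]. Theorem 1.2 answers it and removes both assumptions. It is the ternary counterpart of the Lipschitz estimate of Soave and Zilio [SZ].

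For $d\ge4$, Giaretto [G] obtained bounds for minimizers with exponents below a threshold $\nu(N)\le2/3$. Giaretto and Soave [GS, Theorem 1.3] reached every $\alpha<3/4$ for constrained minimizers in the plane, while their improvement in higher dimension is conditional. Both papers also treat interactions of order four and higher, which we do not consider. We give no explicit value of $\delta$, and we do not describe the set of triple points of higher frequency.

Several ideas below come from earlier papers.

- The blow-up of Hölder quotients is that of [NTTV, ST1]. The two-step improvement of the exponent and the Mayer–Vietoris argument are taken from [ST2].
- Decay towards a cylindrical singular profile goes back to Simon [S]. See [KW] for two-valued harmonic functions and [OV] for triple junctions under full segregation.
- Improvement of flatness down to the scale of a singular perturbation was used by Wang [W] for binary interactions.
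- The hodograph transform follows [KNS].

Our two main steps are the following. Without minimality, the limit equations admit a homogeneous solution of degree $1/2$, and we show that solutions of (1.2) cannot converge to it. We then prove an excess decay near $\Psi$ which uses only the equations and the null Lagrangian structure of the Jacobian.

**Structure of the paper.** Section 2 collects preliminary facts. Section 3 gives uniform bounds with a small exponent, and Section 4 classifies the blow-ups of lowest degree. The excess decay is proved in Section 5. Theorems 1.2 and 1.1(i) are proved in Section 6, and the rest of Theorem 1.1 in Section 7.

## 2. Almgren-type monotonicity formulae and preliminary results

By [G] (see also [GS, Section 1.1]), minimizers are locally $C^{0,\alpha}$ for every $\alpha<\nu(N)$. We fix $\alpha_0<\min\{\nu(N),1/2\}$ so small that Lemma 2.5 below holds. We write
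$$T(u):=|\nabla u|^2\,\mathrm{Id}-2\sum_i\nabla u_i\otimes\nabla u_i .$$

**Definition 2.1.** For $0\le\beta<\infty$, $\mathcal S_\beta(\Omega)$ is the set of maps $u=(|U_1|,\dots,|U_d|)$ with $U$ solving (1.2). The set $\mathcal S_\infty(\Omega)$ consists of the maps $u\in H^1_{\rm loc}\cap C^{0,\alpha_0}_{\rm loc}(\Omega,\Sigma_d)$ with $\operatorname{div}T(u)=0$ whose components are subharmonic, and harmonic where positive. A map is *admissible* if it is a minimizer or belongs to $\mathcal S_\beta$ for some $\beta<\infty$.

Minimizers belong to $\mathcal S_\infty$, as one sees from domain variations and from the competitors $(v_i-t\varphi)^+$. If $u\in\mathcal S_\beta$, then $\lambda^{-1}u(x_0+r\,\cdot)\in\mathcal S_{\beta r^2\lambda^4}$.

Let $W:=\beta\sum_{i<j<k}a_{ijk}u_i^2u_j^2u_k^2$, and let $W_i$ be the sum of the terms containing the index $i$. We set $W=W_i=0$ if $\beta=\infty$. In all cases $u_i$ is subharmonic, $\Delta u_i=W_i/u_i$ in $\{u_i>0\}$, and for smooth compactly supported $\eta$ and $X$,
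$$\int\nabla u_i\cdot\nabla(\eta u_i)=-\int\eta W_i,\qquad \int T(u):\nabla X+W\operatorname{div}X=0.\tag{2.1}$$
Subharmonicity gives, for compactly supported $\varphi\in H^1$,
$$\Delta u_i(B_r(x))\le Cr^{N-2}\operatorname{osc}_{B_{2r}(x)}u_i,\qquad \int\varphi^2|\nabla u_i|^2\le4\int u_i^2|\nabla\varphi|^2.\tag{2.2}$$
For finite $\beta$ we also have
$$\beta a_{ijk}u_i^2u_j^2u_k^2\le\min\{u_i,u_j,u_k\}\,\Delta(u_i+u_j+u_k).\tag{2.3}$$

**Lemma 2.2.** *Let $u_n\in\mathcal S_{\beta_n}(\Omega)$ be bounded in $C^{0,\alpha_0}_{\rm loc}$, with $\beta_n\to\beta\in[0,\infty]$. A subsequence converges, locally uniformly and in $H^1_{\rm loc}$, to some $u\in\mathcal S_\beta(\Omega)$, and $W_n\to W$ in $L^1_{\rm loc}$.*

*Proof.* The measures $\Delta u_{n,i}$ are locally bounded. Testing with $\eta(u_{n,i}-u_i)$ therefore upgrades uniform convergence to $H^1$ convergence. For finite $\beta$ the rest is elliptic regularity.

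If $\beta=\infty$, the local bound on $\int W_n$ forces $u\in\Sigma_d$. Then $W_n\to0$ by (2.3), and the equations pass to the limit. ∎

Write $\operatorname{avg}$ for an integral mean, and set
$$H(x,r):=\operatorname{avg}_{\partial B_r(x)}|u|^2,\qquad \mathcal N(x,r):=\frac{r\int_{B_r(x)}(|\nabla u|^2+W)}{\int_{\partial B_r(x)}|u|^2}.$$

**Proposition 2.3.** *Let $0\not\equiv u\in\mathcal S_\beta(\Omega)$. Then $H>0$, both $H$ and $\mathcal N$ are nondecreasing in $r$, and for $s<r$*
$$(r/s)^{2\mathcal N(x,s)}\le\frac{H(x,r)}{H(x,s)}\le e^{2\mathcal N(x,r)}(r/s)^{2\mathcal N(x,r)}.\tag{2.4}$$
*If $\Omega=\mathbb R^N$ and $\mathcal N(x,\cdot)\equiv\gamma$, then $u$ is $\gamma$-homogeneous about $x$.*

This is [ST2, Section 2], whose computations use only (2.1) and $\sum_iW_i=3W$. Indeed, with $b=r\int_{B_r}W/\int_{\partial B_r}|u|^2$, these give $rH'/H=2\mathcal N+4b$ and $r\mathcal N'\ge2b$. The second inequality discards the Cauchy–Schwarz defect of $u$ and $\partial_ru$ on $\partial B_r$.

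By (2.4), a bound $|u|\le C|\cdot-x|^\gamma$ near $x$ implies $\mathcal N(x,0^+)\ge\gamma$. For entire maps, $|u|\le C(1+|x|^\gamma)$ is equivalent to $\mathcal N\le\gamma$. We then say that $u$ has *growth* $\gamma$.

**Lemma 2.4.** (a) *Let $p,q\in H^1_{\rm loc}\cap C(\mathbb R^N)$ be nonnegative and subharmonic, with $pq\equiv0$ and $p+q\le C(1+|x|^{3/4})$. Then one of them vanishes identically.*

(b) *Let $q\ge0$ be subharmonic in $B_r$, with $\Delta q\ge\Lambda r^{-2}q$ outside a set of measure $\mu|B_r|$. Then, for $\rho<1$,*
$$\sup_{B_{\rho r}}q\le C_\rho(\mu+\Lambda^{-1})\sup_{B_r}q .$$
*The value $\Lambda=\infty$ is allowed, and means that $q=0$ outside that set.*

*Proof.* Part (a) is the Alt–Caffarelli–Friedman Liouville theorem [ST2, Proposition 6.4].

For (b), let $r=1$ and $\rho<\rho'<1$. Since $\Delta q(B_{\rho'})\le C\sup q$, we have $\int_{B_{\rho'}}q\le C(\mu+\Lambda^{-1})\sup q$. The mean value inequality concludes. ∎

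We often combine (b) with the following remark. If $q$ has polynomial growth and $\sup_{B_{r/2}}q=o(\sup_{B_r}q)$ as $r\to\infty$, then $q\equiv0$.

**Lemma 2.5.** *If $\alpha_0$ is small, every $u\in\mathcal S_\beta(\mathbb R^N)$ with $\beta<\infty$ and growth $\alpha_0$ is constant.*

*Proof.* If $\beta=0$, or if at most two components are nontrivial, then $U$ is harmonic and hence constant. Otherwise, suppose $u_1,u_2,u_3\not\equiv0$, and let $S_i(r)=\sup_{B_r}u_i$.

We have $\int_{B_r}W_1\le Cr^{N-2}S_1(2r)^2$. So, for large $r$, the three inequalities $u_i>S_i(2r)/2$ hold simultaneously on a subset of $B_r$ of measure $O(r^{N-2})$. Hence, for some $i\le3$, we have $u_i\le S_i(2r)/2$ on one sixth of $B_r$.

The mean value inequality gives $S_i(r/2)\le\vartheta S_i(2r)$, with $\vartheta=\vartheta(N)<1$. Thus $S_1S_2S_3$ gains a factor $1/\vartheta$ whenever the radius is quadrupled. This is impossible if $4^{3\alpha_0}\vartheta<1$. ∎

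## 3. Uniform Hölder bounds with a small exponent

A vector $A\in\mathbb C^N\setminus\{0\}$ is *null* if $A\cdot A=0$, where the product is bilinear. In suitable orthonormal coordinates $x=(z,y)\in\mathbb C\times\mathbb R^{N-2}$ we then have $A\cdot x=|A|z/\sqrt2$. We write $\partial,\bar\partial$ for the complex derivatives in $z$.

Let $\ell(x)=A\cdot(x-x_0)$ with $A$ null. Up to a permutation of the components, a *$Y$-profile* and a *$Z$-profile* are, respectively,
$$(\Psi(\ell),0,\dots,0)\qquad\text{and}\qquad(|\mathrm{Re}\sqrt\ell|,|\mathrm{Im}\sqrt\ell|,0,\dots,0).$$

**Lemma 3.1.** *Let $0<\gamma\le3/4$. Let $v\in\mathcal S_\infty(\mathbb R^N)$ be nonconstant, with growth $\gamma$ and with $\mathcal N(x,0^+)\ge\gamma$ at every zero $x$. Then one of the following holds:*

(a) *$\gamma=3/4$ and $v$ is a $Y$-profile;*

(b) *$\gamma=1/2$ and $v$ is a $Z$-profile;*

(c) *$v$ has exactly two nontrivial components, and each of them, completed by zeros, belongs to $\mathcal S_\infty(\mathbb R^N)$.*

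*Proof.* By Proposition 2.3, $v$ is $\gamma$-homogeneous about each of its zeros. So $\mathcal Z=\{v=0\}$ is either empty or an affine subspace along which $v$ is invariant. It is not a hyperplane, since $v$ would then be piecewise linear.

Let $v_1,\dots,v_{d'}$ be the nontrivial components. By Lemma 2.4(a), the sets $\Omega_i=\{v_i>0\}$, $i\le d'$, are connected and intersect pairwise.

*Case 1: $\mathcal Z$ has codimension $2$.* We may take $N=2$. Each $\Omega_i$ is a sector of opening $\pi/\gamma$, on which $v_i=c_i\rho^\gamma\sin\gamma(\theta-\theta_i)$.

The equation $\operatorname{div}T(v)=0$ says that $\sum_i(\partial v_i)^2$ is entire. This function is homogeneous of negative degree, so it vanishes. Hence exactly two components are positive at almost every point, and $d'\pi/\gamma=4\pi$.

Thus $d'=2$ and $\gamma=1/2$, or $d'=3$ and $\gamma=3/4$. In the first case, $\sum(\partial v_i)^2=0$ forces equal amplitudes and opposite slits. In the second, the three zero sectors tile the plane, and the same identity forces equal amplitudes. This gives (b) or (a).

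*Case 2: $\mathcal Z$ is empty or has codimension $c\ge3$.* The set $\mathbb R^N\setminus\mathcal Z$ is simply connected. If $d'\ge2$, it is the union of the connected open sets $\Omega_1$ and $\bigcup_{j\ge2}\Omega_j$. By the Mayer–Vietoris sequence, their intersection is connected. That intersection is the disjoint union of the nonempty open sets $\Omega_1\cap\Omega_j$, so $d'=2$.

If $d'=1$, then $v_1$ is harmonic off the removable set $\mathcal Z$, hence constant. So $d'=2$.

At each point outside $\mathcal Z$, one of $v_1,v_2$ is locally harmonic. Therefore $\operatorname{div}T(v_1)=\operatorname{div}T(v_2)=0$ outside $\mathcal Z$. By (2.2), cutting off a test field at distance $\rho$ from $\mathcal Z$ produces an error $O(\rho^{c-3+2\gamma})$, which tends to $0$. This gives (c). ∎

In particular, a globally $\alpha_0$-Hölder map in $\mathcal S_\infty(\mathbb R^N)$ is constant. Indeed, only (c) could occur, and the lemma applied to each component excludes it.

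In a blow-up, some components may diverge. The next lemma deals with this.

**Lemma 3.2.** *Let $v_n\in\mathcal S_{\beta_n}$ be defined on domains exhausting $\mathbb R^N$, with $|v_n(0)|\to\infty$. Suppose that $v_n-v_n(0)$ is bounded in $C^{0,\alpha_0}_{\rm loc}$ and converges to $\bar v$, where*
$$|\bar v(x)-\bar v(x')|\le C(1+|x-x'|^{3/4})\quad\text{for all }x,x'.$$
*Then, up to an additive constant, $\bar v$ is an element of $\mathcal S_\infty(\mathbb R^N)$ with at most one nontrivial component.*

*Proof.* Pass to a subsequence and relabel so that $t_{n,i}=v_{n,i}(0)$ is nonincreasing in $i$. We may assume that $t_{n,i}\to\infty$ for $i\le I$, and that $v_{n,j}\to v_j$ for $j>I$. As in Lemma 2.2, all gradients converge in $L^2_{\rm loc}$. Moreover $W_{n,j}$ is bounded in $L^1_{\rm loc}$ for $j>I$.

Let $i\le I$. In $\Delta v_{n,i}=W_{n,i}/v_{n,i}$, the terms containing an index $j>I$ tend to $0$ in $L^1_{\rm loc}$. Each other term equals $1+o(1)$ times its value at the origin. So $\Delta\bar v_i$ is constant, and sublinear growth makes $\bar v_i$ constant.

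*Case $I\ge2$.* If $\beta_nt_{n,1}^2t_{n,2}^2\to\infty$, then $v_j\equiv0$ for $j>I$. If this quantity stays bounded, the limits $V_j$ of the signed solutions solve $\Delta V_j=c_jV_j$ with constants $c_j\ge0$. They are therefore constant.

*Case $I=1$, $\beta_nt_{n,1}^2\to\Lambda<\infty$.* Now $\Delta V_j=\Lambda V_j\sum_{k\ne1,j}a_{1jk}V_k^2$ for $j\geq2$. Suppose that $\Lambda>0$ and that two components $p=v_j$, $q=v_k$ are nontrivial. Then $\Delta p\ge cpq^2$ and $\Delta q\ge cqp^2$.

The oscillations on balls of radius $2$ are uniformly bounded, so (2.2) gives $\min\{p,q\}\le K$ on $\mathbb R^N$. By Lemma 2.4(a), applied to $(p-K)^+$ and $(q-K)^+$, we may assume that $p$ is bounded. Its means on $B_r$ then tend to $\sup p$. Hence $p>\frac12\sup p$ on all but a vanishing fraction of $B_r$, and Lemma 2.4(b) gives $q\equiv0$, a contradiction. So all $V_j$ are harmonic, hence constant.

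*Case $I=1$, $\beta_nt_{n,1}^2\to\infty$.* Here $v_jv_k\equiv0$ for distinct $j,k\ge2$. So $W_n\to0$ in $L^1_{\rm loc}$ by (2.3), and $(0,v_2,\dots,v_d)\in\mathcal S_\infty(\mathbb R^N)$. Lemma 2.4(a) leaves at most one nontrivial component. ∎

We shall use the following selection twice. For $\tau\ge0$ and $\rho_x=1-|x|$, put
$$L_{\alpha,\tau}(u):=\sup\big\{(\rho_x/r)^\alpha\operatorname{osc}_{B_r(x)}u:\ x\in B_1,\ \tau<r\le\rho_x/2\big\}.$$
Suppose that $\operatorname{osc}_{B_1}u_n\le1$, and that $L_{\alpha,\tau_n}(u_n)$ is finite and diverges. Choose $(x_n,r_n)$ realizing at least half of the supremum, and set
$$\lambda_n=\operatorname{osc}_{B_{r_n}(x_n)}u_n,\qquad v_n=\lambda_n^{-1}u_n(x_n+r_n\,\cdot).$$
Then $r_n/\rho_{x_n}\to0$, and
$$\lambda_n(\rho_{x_n}/r_n)^\alpha\to\infty,\qquad\operatorname{osc}_{B_1}v_n=1,\qquad\operatorname{osc}_{B_R(x)}v_n\le3R^\alpha .\tag{3.1}$$
The last bound holds for large $n$, locally uniformly in $x\in\mathbb R^N$ and $R\ge1$. If $\tau_n=0$, it also holds for $R<1$.

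**Proposition 3.3.** *For all $\beta\in[0,\infty]$ and $u\in\mathcal S_\beta(B_1)$, we have $[u]_{C^{0,\alpha_0}(B_{1/2})}\le C\operatorname{osc}_{B_1}u$.*

*Proof.* Shrinking the ball, we may assume that $L_{\alpha_0,0}(u)$ is finite. If the estimate fails, (3.1) produces a nonconstant, globally $\alpha_0$-Hölder limit of $v_n-v_n(0)$. By Lemma 2.2 or Lemma 3.2, this limit belongs to some $\mathcal S_\beta(\mathbb R^N)$ after adding a constant. This contradicts Lemma 2.5 or Lemma 3.1. ∎

## 4. Blow-up analysis

With $c_N:=\operatorname{avg}_{\partial B_1}|z|^{3/2}$, let
$$u^{x,r}:=(c_N/H(x,r))^{1/2}u(x+r\,\cdot).$$
By (2.4), Proposition 3.3 and Lemma 2.2, such families are compact whenever the frequency is bounded. Limits as $r\to0$ are homogeneous of degree $\mathcal N(x,0^+)$. Limits as $r\to\infty$ are homogeneous of degree $\mathcal N(x,\infty)$, and lie in $\mathcal S_\infty$ if $\beta>0$.

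Let $\mathcal F\subset\mathcal S_\infty(\mathbb R^N)$ be closed under translations, rescalings and locally uniform limits. Let $\gamma(\mathcal F)\ge\alpha_0$ be the infimum of the degrees of its nonconstant homogeneous elements. Blowing up and down shows that every nonconstant $v\in\mathcal F$ has frequency at least $\gamma(\mathcal F)$, both at its zeros and at infinity. If $\gamma(\mathcal F)\le3/4$, the infimum is attained by compactness, and *every nonconstant homogeneous element of that degree satisfies the hypotheses of Lemma 3.1*.

**Lemma 4.1.** *An element of $\mathcal S_\infty(\mathbb R^N)$ with one nontrivial component and growth $3/4$ is constant. Consequently, case (c) of Lemma 3.1 never occurs, and the only nonconstant homogeneous elements of $\mathcal S_\infty(\mathbb R^N)$ of degree at most $1/2$ are the $Z$-profiles.*

*Proof.* Let $\mathcal F$ be the family of maps with at most one nontrivial component. None of the alternatives of Lemma 3.1 is possible in $\mathcal F$, so $\gamma(\mathcal F)>3/4$. This proves the first two claims. For the last one, take $\mathcal F=\mathcal S_\infty(\mathbb R^N)$. ∎

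**Lemma 4.2.** *No $Z$-profile is a locally uniform limit of admissible maps defined on domains exhausting $\mathbb R^N$.*

*Proof.* Suppose that $u_n\to Z$, with $Z(0)=0$ and $Z_1,Z_2\not\equiv0$. The convergence holds in $H^1_{\rm loc}$.

Assume first that the $u_n$ are minimizers. Cut off the components $u_{n,j}$, $j\geq3$, so that they vanish in $B_1$. This costs energy $o(1)$. Then replace $u_{n,1}$ in $B_1$ by its harmonic extension. The constraint is preserved, and a fixed amount of energy is gained because $Z_1$ is not harmonic. This is a contradiction.

Assume now that $\beta_n<\infty$. Uniformly for $x\in\overline{B_1}$, we have $\mathcal N(x,1)\le\frac12+o(1)$ and $H(x,1)\ge c>0$. Each $u_n$ is locally Lipschitz, so its frequency at a zero is at least $1$. Hence $u_n$ has no zeros in $\overline{B_1}$.

Let $x_n$ minimize $|u_n(x)|/\rho_x$ in $B_1$. The minimum tends to $0$, and $|u_n|\ge|u_n(x_n)|/2$ in $B_{\rho_{x_n}/2}(x_n)$. Choose $r_n$ with $H(x_n,r_n)=4|u_n(x_n)|^2$. By (2.4), $H(x_n,r)\ge cr^2$ for $r\le1$, so $r_n/\rho_{x_n}\to0$.

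A subsequence of $u_n(x_n+r_n\,\cdot)/|u_n(x_n)|$ therefore converges to some $v\in\mathcal S_\beta(\mathbb R^N)$ with
$$|v|\ge\tfrac12,\qquad|v(0)|=1,\qquad H(0,1)=4,\qquad\mathcal N\le\tfrac12 .$$
In particular, $v$ is nonconstant and has no zeros. Lemmas 3.1 and 4.1 exclude $\beta=\infty$, and Liouville's theorem excludes $\beta=0$.

If $0<\beta<\infty$, every limit of $v^{0,r}$ as $r\to\infty$ is a $Z$-profile, by Lemma 4.1. The set of these limits is connected, so they all have the same two nontrivial components, say the first two. These are positive almost everywhere, and the parameter of $v^{0,r}$ diverges. Lemma 2.4(b) thus gives $\sup_{B_{r/2}}v_j=o(\sup_{B_r}v_j)$ for $j\ge3$.

Hence $v_j\equiv0$ for $j\ge3$. The underlying solution is then harmonic with growth $1/2$, so it is constant. This is a contradiction. ∎

**Proposition 4.3.** *Let $v\in\mathcal S_\beta(\mathbb R^N)$ be a nonconstant limit of admissible maps. Then $\mathcal N(0,\infty)\ge3/4$. If $\mathcal N(0,\cdot)\equiv3/4$, then $\beta=\infty$ and $v$ is a $Y$-profile vanishing at $0$. Moreover, a nontrivial minimizer has frequency at least $3/4$ at each zero.*

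*Proof.* Let $\mathcal F$ be the family of limits of admissible maps that belong to $\mathcal S_\infty(\mathbb R^N)$. By Lemmas 3.1, 4.1 and 4.2, $\gamma(\mathcal F)\ge3/4$, and the homogeneous elements of degree $3/4$ are $Y$-profiles.

Blow-ups of minimizers belong to $\mathcal F$, and so do blow-downs of $v$ when $\beta>0$. If $\beta=0$, then $\mathcal N(0,\infty)\ge1$. Finally, for finite $\beta$ the map $v$ is locally Lipschitz, so it is not $3/4$-homogeneous. ∎

Compactness now gives the following statement.

**Corollary 4.4.** *For every $\tau>0$ there is $\varepsilon_*\in(0,1/4)$ with the following property. Let $u$ be admissible in $B_{r/\varepsilon_*}(x)$, with $|\mathcal N(x,\cdot)-3/4|\le\varepsilon_*$ on $(\varepsilon_*r,r/\varepsilon_*)$. Then the parameter of $u^{x,r}$ is at least $1/\tau$. After an orthogonal change of variables and a permutation of the components, $|u^{x,r}-(\Psi(z),0,\dots,0)|\le\tau$ in $B_4$.*

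## 5. Improvement of flatness near a triple junction

For $u\in\mathcal S_\beta$, define
$$m:=\min\{u_1,u_2,u_3\},\qquad w:=(u_1-m,u_2-m,u_3-m),\qquad f:=\Psi^{-1}\circ w.$$
Since $\Psi^{-1}$ is locally Lipschitz, $f\in H^1_{\rm loc}$. Put $F:=|f|^{-1/4}f$ and $D:=|f|^{-1/4}\nabla f$, both equal to zero where $f=0$. By (1.1), almost everywhere,
$$\partial_aw\cdot\partial_bw=\tfrac9{16}\mathrm{Re}(D_a\bar D_b),\qquad w\cdot\partial_aw=\tfrac34\mathrm{Re}(\bar FD_a).\tag{5.1}$$

For a null vector $A$ with $|A|^2=2$, the *excess* is
$$\mathcal E(u,A):=\int_{B_1}\big(|\nabla f-A|^2+\operatorname{dist}^2(D,\mathbb CA)\big)+\sum_{j\ge4}\sup_{B_1}u_j^2 .$$
For a general null vector $A$, let $\lambda=|A|/\sqrt2$, and set
$$u_{r,A}:=(r\lambda)^{-3/4}u(r\,\cdot)\in\mathcal S_{\beta r^5\lambda^3},\qquad\mathcal E(u,r,A):=\mathcal E(u_{r,A},A/\lambda).$$

We first estimate the error due to finite $\beta$, and then study the linearized equation.

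**Lemma 5.1.** *There is $\sigma>0$ such that, if $u\in\mathcal S_\beta(B_1)$, $\beta\ge1$ and $|u|\le2$, then*
$$\|m\|_{H^1(B_{3/4})}+\int_{B_{3/4}}W\le C\beta^{-2\sigma}.$$

*Proof.* Suppose that three components exceed $t$ at a point of $B_{7/8}$. By Proposition 3.3, they exceed $t/2$ on a ball of radius $ct^{1/\alpha_0}$. Since $\int W$ is locally bounded, $t\le t_0:=C\beta^{-s}$, where $s=(6+N/\alpha_0)^{-1}$. By (2.3), $\int_{B_{3/4}}W\le Ct_0$.

Testing $\Delta u_i$ with $\eta(2t_0-u_i)^+$ gives $\int_{B_{3/4}\cap\{u_i\le t_0\}}|\nabla u_i|^2\le Ct_0$. Hence $\|m\|_{H^1(B_{3/4})}^2\le Ct_0$, and we can take $\sigma=s/4$. ∎

Let $\mathcal C_r=\{|z|<r,\ |y|<r\}$. The embedding $H^1\subset L^8$ on two-dimensional slices gives
$$\int_{\mathcal C_{1/2}\cap\{|z|<\tau\}}|g|^2\le C\tau^{3/2}\|g\|^2_{H^1(\mathcal C_{1/2})}.\tag{5.2}$$

**Lemma 5.2.** *Let $g:\mathcal C_{1/2}\to\mathbb C$ satisfy $\|g\|_{H^1}+\big\||z|^{-1/4}(|\bar\partial g|+|\nabla_yg|)\big\|_{L^2}\le1$. Suppose that, in distributions in $\mathcal C_{1/2}$,*
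$$4\,\partial\big(|z|^{-1/2}\bar\partial g\big)+|z|^{-1/2}\Delta_yg=0.\tag{5.3}$$
*Then $\|g\|_{C^{1,\kappa}(\mathcal C_{1/4})}\le C_\kappa$ for every $\kappa<1/2$, and $\bar\partial g=0$ on $\{z=0\}$.*

*Proof.* By (5.2), $|z|^{-1/4}g\in L^2$. Since $|z|^{-1/2}$ is an $A_2$ weight, mollification allows us to test with $\eta^2\bar g$. This gives
$$\int\eta^2|z|^{-1/2}(|\bar\partial g|^2+|\nabla_yg|^2)\le C\int|\nabla\eta|^2|z|^{-1/2}|g|^2 .$$
We apply this repeatedly to difference quotients in $y$, and use the ellipticity of $\bar\partial$. It follows that all $y$-derivatives of $g$ satisfy local bounds of the type assumed for $g$. By Sobolev embedding in $y$, they are bounded in $H^1$ on every slice.

On a slice, $h=|z|^{-1/2}\bar\partial g$ satisfies $4\partial h=-|z|^{-1/2}\Delta_yg$, which lies in $L^p$ for all $p<4$. Thus $h\in C^{0,\kappa}$ for all $\kappa<1/2$. So $\bar\partial g=|z|^{1/2}h$ is $C^{0,\kappa}$ and vanishes at $z=0$, and $g$ is $C^{1,\kappa}$ in $z$. The same argument applies to every $y$-derivative of $g$. ∎

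**Proposition 5.3.** *Let $0<\kappa<1/2$. There are $\bar\varepsilon,C_1>0$ and $\theta\in(0,1/8)$, with $\theta^\kappa\le1/2$, such that the following holds. Let $u\in\mathcal S_\beta(B_1)$ satisfy $|u|\le2$ and $f(0)=0$. Let $A$ be null with $|A|^2=2$, and suppose that*
$$\varepsilon^2:=\mathcal E(u,A)+\beta^{-\sigma}\le\bar\varepsilon^2.$$
*Then there is a null vector $A'$ with*
$$|A'-A|\le C_1\varepsilon,\qquad\sup_{B_1}|u_{\theta,A'}|\le2,\qquad\mathcal E(u,\theta,A')\le\theta^{2\kappa}\varepsilon^2.$$

*Proof.* The case $\varepsilon=0$ is trivial. Consider a sequence with $0<\varepsilon=\varepsilon_n\to0$ and $A\cdot x=z$. It suffices to prove the conclusion along a subsequence, with $\theta$ and $C_1$ independent of the sequence. We omit the index $n$ from $u,w,f,F,D,\varepsilon$.

**Step 1. Approximate identities.** By compactness, $u\to(\Psi(z),0,\dots,0)$ locally uniformly and in $H^1_{\rm loc}$. Write
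$$D=PA+Q\bar A+R,\qquad (P,Q,R)=|f|^{-1/4}(\partial f,\bar\partial f,\nabla_yf).$$
Then $\operatorname{dist}^2(D,\mathbb CA)=2|Q|^2+|R|^2$, so $Q$ and $R$ are $O(\varepsilon)$ in $L^2$. Also $P\to|z|^{-1/4}$ in $L^2_{\rm loc}$, since it converges in measure and $|P|\le C|\nabla u|$.

By Poincaré's inequality, $f=z+c_n+\varepsilon g_n$, with $c_n\to0$ and $\|g_n\|_{H^1(B_1)}\le C$. We translate $z$ by $c_n$, so that $f=z+\varepsilon g_n$. This vanishing translation does not affect the limits below. We may assume that $g_n\rightharpoonup g$ in $H^1(\mathcal C_{1/2})$.

Almost everywhere, two components of $\Psi(z)$ are positive. Hence Lemma 2.4(b) gives $\sup_{B_{7/8}}u_j=o(\varepsilon)$ for $j\ge4$, and then $\|u_j\|_{H^1(B_{3/4})}=o(\varepsilon)$. Moreover $\beta^{-2\sigma}=o(\varepsilon^2)$. So Lemma 5.1 and (2.1) yield, for fixed test functions in $\mathcal C_{1/2}$,
$$\int T(w):\nabla X=o(\varepsilon^2),\tag{5.4}$$
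$$\int\nabla w_i\cdot\nabla(\eta w_i)=o(\varepsilon^2),\tag{5.5}$$
$$\int\nabla w_i\cdot\nabla\eta=o(\varepsilon^2)\quad\text{if }\operatorname{supp}\eta\subset\{\Psi_i(z)>0\}.\tag{5.6}$$

**Step 2. The linearized equation.** Take $X=(\xi,0)$ in (5.4), with $\xi$ complex valued. By (5.1),
$$\mathrm{Re}\int\Big[|R|^2\partial\xi-4P\bar Q\,\bar\partial\xi-\bar R\cdot(P\nabla_y\xi+Q\nabla_y\bar\xi)\Big]=o(\varepsilon^2).\tag{5.7}$$
The quotients $Q/\varepsilon$ and $R/\varepsilon$ converge weakly to $|z|^{-1/4}\bar\partial g$ and $|z|^{-1/4}\nabla_yg$. Dividing (5.7) by $\varepsilon$, we find that $g$ solves (5.3). Thus Lemma 5.2 applies to a fixed multiple of $g$. Off the axis $\{z=0\}$, equation (5.3) says that $z^{-1/4}g$ is harmonic.

**Step 3. Strong convergence off the axis.** Work in a small ball on which, after a cyclic relabelling, $\Psi_3(z)\ge c>0$. Put $p=w_3$ and $q=w_1-w_2$, so that $p+\mathrm iq=f^{3/4}$ and $T(w)=T(p)+T(q)$. Write
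$$p_0+\mathrm iq_0=z^{3/4},\qquad p=p_0+\varepsilon j_n,\qquad q=q_0+\varepsilon k_n .$$
Since $f\to z$ uniformly, $j_n+\mathrm ik_n$ converges weakly in $H^1$ to the harmonic function $j+\mathrm ik=\frac34z^{-1/4}g$. Strong convergence of this sequence implies that of $g_n$.

In $\{\Psi_i(z)>0\}$, let $\phi_n=(w_i-\Psi_i(z))/\varepsilon$. Then (5.5) and (5.6) give $\int\nabla\phi_n\cdot\nabla(\eta\phi_n)\to0$. The weak limit is harmonic, so the convergence is locally strong. Hence $j_n\to j$ strongly, and $k_n\to k$ strongly away from $\{q_0=0\}$.

It remains to exclude concentration on $\{q_0=0\}$. For harmonic $h$ and $\phi\in H^1$,
$$\int T(h+\phi):\nabla X=-2\int\nabla\phi\cdot\nabla(X\cdot\nabla h)+\int T(\phi):\nabla X.$$
Choose $X=\eta q_0\nabla q_0/|\nabla q_0|^2$ with $\eta\ge0$. The contribution of $p$ to (5.4) is $o(\varepsilon^2)$, by (5.6), the strong convergence of $j_n$ and the harmonicity of $j$. So (5.4) and (5.5) become
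$$-2\varepsilon\int\nabla k_n\cdot\nabla(\eta q_0)+\varepsilon^2\int T(k_n):\nabla X=o(\varepsilon^2),$$
$$\varepsilon\int\nabla k_n\cdot\nabla(\eta q_0)+\varepsilon^2\int\nabla k_n\cdot\nabla(\eta k_n)=o(\varepsilon^2).$$
Eliminate the linear term, and use the harmonicity of $k$. For $\tilde k_n=k_n-k$ we obtain
$$\int T(\tilde k_n):\nabla X+2\eta|\nabla\tilde k_n|^2\to0.$$
On $\{q_0=0\}$ we have $\nabla X=\eta\,\nu\otimes\nu$, where $\nu$ is the unit normal. With this value of $\nabla X$, the integrand is at least $\eta|\nabla\tilde k_n|^2$. Since $\nabla X$ is continuous and $\nabla\tilde k_n\to0$ away from that set, $\int\eta|\nabla\tilde k_n|^2\to0$.

**Step 4. No concentration on the axis.** On each slice $y=\text{const}$ we have the Jacobian identity
$$2\int\eta\,dw_i\wedge dw_{i+1}=-\int d\eta\wedge(w_i\,dw_{i+1}-w_{i+1}\,dw_i).$$
Summing cyclically over $i$ and using (1.1), we get
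$$\mathrm{Re}\int\Big[\tfrac34\eta(|P|^2-|Q|^2)+\bar F(P\bar\partial\eta-Q\partial\eta)\Big]=0.\tag{5.8}$$
By (5.1), the sum of the identities (5.5) is equivalent to
$$\mathrm{Re}\int\big[\tfrac34\eta|D|^2+\bar FD\cdot\nabla\eta\big]=o(\varepsilon^2).$$
Subtracting twice (5.8) gives
$$\mathrm{Re}\int\Big[\tfrac34\eta(4|Q|^2+|R|^2)+F(4\bar Q\bar\partial\eta+\bar R\cdot\nabla_y\eta)\Big]=o(\varepsilon^2).$$
We add (5.7) with $\xi=\eta z$, and note that
$$zP-F=\varepsilon\Theta_n,\qquad\Theta_n:=F\partial g_n-g_nP .$$
The result is
$$\int\eta\big(3|Q|^2+\tfrac74|R|^2\big)=\mathrm{Re}\int\Big[-|R|^2z\partial\eta+\bar zQ\bar R\cdot\nabla_y\eta+\varepsilon\Theta_n(4\bar Q\bar\partial\eta+\bar R\cdot\nabla_y\eta)\Big]+o(\varepsilon^2).\tag{5.9}$$

Take $\eta=\chi(|z|/\tau)\chi_1(y)\ge0$. Here $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$, while $\chi_1$ is supported in $\{|y|<1/4\}$ and equals $1$ on $\{|y|\le1/5\}$.

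On $\{|z|<4\tau\}$ we have $\limsup_n\sup(|u|^2+|F|^2)\le C\tau^{3/2}$. Apply the second inequality in (2.2) with $\varphi$ equal to $|g_n|$ times a cutoff at scale $\tau$. Using $|P|\le C|\nabla u|$ and (5.2), we find
$$\limsup_n\int_{\operatorname{supp}\eta}|\Theta_n|^2\le C\tau^{3/2}\big(1+\tau^{-2}\tau^{3/2}\big)\le C\tau .$$
The derivatives $\partial\eta,\bar\partial\eta$ are $O(1/\tau)$ and are supported in $\{\tau\le|z|\le2\tau\}$. By Step 3 and the boundedness of $\nabla g$, the $L^2$ norms of $Q/\varepsilon$ and $R/\varepsilon$ on their support are at most $C\tau^{3/4}+o(1)$.

The four terms on the right of (5.9), divided by $\varepsilon^2$, are therefore bounded in the limit by $C\tau^{3/2}$, $C\tau$, $C\tau^{1/4}$ and $C\tau^{1/2}$, respectively. Since $\tau$ is arbitrary, $Q/\varepsilon$ and $R/\varepsilon$ converge strongly in $L^2(\mathcal C_{1/5})$. So do $\bar\partial g_n$ and $\nabla_yg_n$. By ellipticity, $g_n\to g$ in $H^1_{\rm loc}(\mathcal C_{1/5})$.

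**Step 5. Conclusion.** Let $b=(0,0,\nabla_yg(0))$ and
$$A':=(1+\varepsilon\,\partial g(0))\big(A+\varepsilon b-\tfrac14\varepsilon^2(b\cdot b)\bar A\big).$$
This vector is null. Since $\bar\partial g(0)=0$, we have $A'=A+\varepsilon\nabla g(0)+O(\varepsilon^2)$. Moreover,
$$\operatorname{dist}(D,\mathbb CA')\le|Q\bar A+R-\varepsilon Pb|+C\varepsilon^2|P|.$$
Fix $\kappa'\in(\kappa,1/2)$. By strong convergence and Lemma 5.2,
$$\limsup_n\varepsilon^{-2}\mathcal E(u,\theta,A')\le C\operatorname{avg}_{B_\theta}\Big[\big(1+(\theta/|z|)^{1/2}\big)|\nabla g-\nabla g(0)|^2\Big]\le C\theta^{2\kappa'}.$$
We choose $\theta$ so that $C\theta^{2\kappa'}<\theta^{2\kappa}$. The bound on $A'-A$ follows from Lemma 5.2, and the bound on $u_{\theta,A'}$ from uniform convergence. ∎

**Corollary 5.4.** *Let $0<\kappa<1/2$. There are $\tau_0,C_0>0$ such that the following holds. Let $u\in\mathcal S_\beta(B_4)$, with $\beta\ge1/\tau_0$ and $|u-(\Psi(z),0,\dots,0)|\le\tau_0$. If $x^*\in B_1$ and $f(x^*)=0$, then*
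$$\sup_{B_r(x^*)}|u|\le C_0r^{3/4}\quad\text{for }C_0\beta^{-1/5}\le r\le1.$$
*If $\beta=\infty$, there is also a null vector $A$, with $1\le|A|\le2$, such that*
$$\operatorname{avg}_{B_r(x^*)}|f-A\cdot(x-x^*)|^2\le C_0r^{2+2\kappa}\quad\text{for }r\le1 .$$

*Proof.* Move $x^*$ to the origin, and let $A_0\cdot x=z$. By compactness, $\mathcal E(u,A_0)\to0$ as $\tau_0\to0$, and $|u|\le2$ in $B_1$.

We iterate Proposition 5.3 to obtain null vectors $A_k$. Put
$$\lambda_k=|A_k|/\sqrt2,\qquad\beta_k=\beta\theta^{5k}\lambda_k^3,\qquad\varepsilon_k^2=\mathcal E(u,\theta^k,A_k)+\beta_k^{-\sigma}.$$
Each step gives
$$\varepsilon_{k+1}\le\theta^\kappa\varepsilon_k+\beta_{k+1}^{-\sigma/2},\qquad|A_{k+1}-A_k|\le C_1\lambda_k\varepsilon_k,\qquad\beta_{k+1}\le\beta_k/2 .$$
As long as $\beta_k\ge B$, we thus have $\sum\varepsilon_k\le2\varepsilon_0+CB^{-\sigma/2}$. Choose $B$ large and then $\tau_0$ small. The iteration continues, with $1\le|A_k|\le2$, until $\beta_k<B$, and at that point $\theta^k\le C\beta^{-1/5}$. This proves the first claim.

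If $\beta=\infty$, then $\varepsilon_k\le\theta^{k\kappa}\varepsilon_0$. So $A_k\to A$ and $\operatorname{avg}_{B_r}|\nabla f-A|^2\le Cr^{2\kappa}$. The second claim follows from Poincaré's inequality, summation over dyadic scales and $f(0)=0$. ∎

## 6. Optimal regularity

The next estimate loses no power of the radius, even though the frequency may be smaller than $3/4$.

**Proposition 6.1.** *There are $\varepsilon_*,C>0$ such that, if $u$ is admissible near $\overline{B_R(x)}$, $s<R$ and $\mathcal N(x,s)\ge3/4-\varepsilon_*$, then*
$$H(x,s)\le C(s/R)^{3/2}H(x,R).$$

*Proof.* Let $\tau_0,C_0$ be given by Corollary 5.4 with $\kappa=1/3$. Take $\tau\le\tau_0$ small, and let $\varepsilon_*$ be given by Corollary 4.4.

Let $t$ be the largest radius in $[s,R]$ with $\mathcal N(x,t)\le3/4$, or $t=s$ if there is none. By (2.4), $H(x,t)\le(t/R)^{3/2}H(x,R)$. If $s\ge\varepsilon_*^3t$, we conclude by the monotonicity of $H$.

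Otherwise, Corollary 4.4 applies at every radius between $r_0=s/\varepsilon_*$ and $r_1=\varepsilon_*t$. By continuity in the radius, the approximating profiles all involve the same three components, say the first three. Replacing $u$ by $u^{x,r_1}$, we may assume that $x=0$, $r_1=1$ and $r_0\le\varepsilon_*$.

At scale $r_0$, the function $f$ is close to a linear function $A\cdot x$ with $A$ null. By a winding number argument, it has a zero $x^*\in B_{r_0}$. Corollary 5.4 gives
$$H(0,r_0)\le C_0^2\max\{2r_0,\,C_0\beta^{-1/5}\}^{3/2}.$$
If the second entry were the larger, the parameter $\beta r_0^2H(0,r_0)^2/c_N^2$ of $u^{0,r_0}$ would be at most $C_0^9/c_N^2$. But this parameter is at least $1/\tau$, so this is impossible for small $\tau$.

Hence $H(0,r_0)\le Cr_0^{3/2}$. In the original variables, this gives $H(x,s)\le C(s/t)^{3/2}H(x,t)$. ∎

*Proof of Theorems 1.2 and 1.1(i).* We claim that $L_{3/4,\tau}(u)\le C\operatorname{osc}_{B_1}u$ for all admissible $u$ and all $\tau>0$. If not, consider the sequence $v_n$ in (3.1) with $\alpha=3/4$.

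By Proposition 3.3, a subsequence of $v_n-v_n(0)$ converges to a nonconstant map. By Lemmas 3.2 and 4.1, $v_n(0)$ is bounded. In particular $|u_n(x_n)|\le C\lambda_n\le C$, so $|u_n|\le C$ in $B_1$.

A further subsequence of $v_n$ converges to a nonconstant limit of admissible maps. By Proposition 4.3, there is a fixed $K$ such that, for large $n$, the map $u_n$ satisfies
$$\mathcal N(x_n,Kr_n)\ge\tfrac34-\varepsilon_*,\qquad H(x_n,Kr_n)\ge c\lambda_n^2 .$$
Proposition 6.1 with $R=\rho_{x_n}/2$ gives $\lambda_n^2\le C(r_n/\rho_{x_n})^{3/2}$. This contradicts (3.1) and proves the claim.

We have thus proved the estimate for minimizers and for $(|U_1|,\dots,|U_d|)$. It passes to $U$, because $U_i$ vanishes on any segment at whose endpoints it has opposite signs.

For optimality, let $N=2$ and $d=3$. For any $v\in H^1(B_1,\Sigma_3)$,
$$|D|^2=2(|P|^2-|Q|^2)+4|Q|^2 .$$
The integral of the first term is a sum of integrals of Jacobians, so it depends only on the trace. Hence a minimizer with trace $\Psi$ has $Q=0$. Then $f$ is holomorphic with trace $z$, so $f=z$. Thus $\Psi$ is the unique minimizer with its trace; its minimality was first proved in [ST2, Theorem 1.7].

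Minimizers of $\int(|\nabla U|^2+W)$ with this trace are uniformly bounded, solve (1.2), and converge weakly to $\Psi$ as $\beta\to\infty$. They cannot be bounded in $C^{0,\alpha}(B_{1/2})$ for any $\alpha>3/4$. Adding dummy variables and zero components covers all $N$ and $d$. ∎

## 7. Free boundary regularity

From now on $d=3$, and $v\not\equiv0$ is a minimizer. The punctured cone $\Sigma_3\setminus\{0\}$ is flat, with local isometric coordinate $\zeta^{3/4}$. Minimality therefore implies that every local branch of $f^{3/4}$ is harmonic in $\{f\ne0\}$. Constants in this section may depend on $v$ and on a compact subset of $\Omega$.

*Proof of Theorem 1.1(ii), (iii).* Take $\kappa=1/3$ in Corollary 5.4, and let $\varepsilon_*$ correspond to $\tau_0$ in Corollary 4.4. Put $\delta=4\varepsilon_*/3\le1/3$.

Fix a small radius $R$. For a triple point $x$, let
$$t=t(x):=\sup\{r\le R:\ \mathcal N(x,r)<3/4+\varepsilon_*\},$$
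with $t=0$ if the set is empty. By (2.4) and subharmonicity, $\sup_{B_r(x)}|f|\le Cr^{1+\delta}$ for $t\le r\le R$.

If $t=0$, the frequency at $x$ is at least $\frac34(1+\delta)$, and we set $A(x)=0$. If $t>0$, Proposition 4.3 and Corollaries 4.4 and 5.4 apply at the scale $\varepsilon_*t$. They give a null vector $A(x)$ with $|A(x)|\le Ct^\delta$ such that $\ell_x:=A(x)\cdot(\,\cdot-x)$ satisfies
$$\operatorname{avg}_{B_r(x)}|f-\ell_x|^2\le C|A(x)|^2r^2(r/t)^{2\kappa},\qquad r\le\varepsilon_*t.\tag{7.1}$$
In this case the frequency at $x$ equals $3/4$.

In both cases $\operatorname{avg}_{B_r(x)}|f-\ell_x|^2\le Cr^{2+2\delta}$ for $r\le R$. Comparing two triple points, we obtain
$$|\ell_x(x')|\le C|x-x'|^{1+\delta},\qquad|A(x)-A(x')|\le C|x-x'|^\delta.\tag{7.2}$$

Now let $f(p)\ne0$, let $x$ be a nearest triple point, and suppose that $\rho=|p-x|$ is small. We claim that, on $B_{\rho/4}(p)$,
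$$|f-\ell_x|\le C\rho^{1+\delta},\qquad|\nabla f-A(x)|\le C\rho^\delta,\qquad[\nabla f]_{C^{0,\delta}}\le C.\tag{7.3}$$
Fix a small constant $c>0$.

Suppose first that $\rho\ge ct$. In $B_\rho(p)$, a branch $h=f^{3/4}$ is harmonic, does not vanish, and is $O(\rho^{3(1+\delta)/4})$. A continuous cube root of a nonvanishing Lipschitz function on a ball is $C^{0,1/3}$. So (7.3) follows from $\nabla f=\frac43h^{1/3}\nabla h$ and interior estimates.

Suppose next that $\rho<ct$. By (7.1) and Proposition 3.3, $|f-\ell_x|/(|A(x)|\rho)$ is uniformly small in $B_{3\rho}(x)$. By a winding number argument, $f$ vanishes within distance $\rho/4$ of the projection of $p$ onto $\{\ell_x=0\}$. Hence $p$ is at distance at least $3\rho/4$ from this subspace. Interior estimates for the harmonic function $f^{3/4}-\ell_x^{3/4}$ in $B_{\rho/2}(p)$, together with (7.1), give
$$\rho^{\,l-1}|\nabla^l(f-\ell_x)|\le C_l|A(x)|(\rho/t)^\kappa\quad\text{in }B_{\rho/4}(p),\quad l\ge0.\tag{7.4}$$
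This implies (7.3).

By (7.2) and (7.3), $f$ is differentiable at each triple point $x$, with $\nabla f(x)=A(x)$, and $\nabla f$ is locally $\delta$-Hölder continuous. ∎

*Proof of Theorem 1.1(iv).* Let $0\in\mathcal J$, and normalize so that $\nabla f(0)\cdot x=z$. The preceding argument can be repeated for any $\kappa<1/2$, with a smaller $\varepsilon_*$. By continuity of $\mathcal N(\cdot,r)$, the radius $t(x)$ is bounded below at triple points near $0$. Hence (7.1) and (7.4) show that $f\in C^{1,\kappa}$ near $0$.

The map $(z,y)\mapsto(f,y)$ is thus a local $C^{1,\kappa}$ diffeomorphism. It sends the free boundary to the three half-hyperplanes $\{\arg\zeta\in\frac{2\pi}3\mathbb Z\}$. On $\mathcal J$ the vector $\nabla f$ is null, so $df$ is a similarity on the normal plane. The three angles therefore equal $2\pi/3$.

It remains to prove that $\mathcal J$ is smooth. Write the inverse map as $(G(\zeta,y),y)$, so that $\mathcal J=\{(G(0,y),y)\}$. By (7.4), $|\nabla^lG|\le C_l|\zeta|^{1-l}$ for $l\ge1$.

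Let $\omega=|\zeta|^{-1/2}$, and let $\partial,\bar\partial$ now refer to $\zeta$. The energy equals $\frac9{16}\int\omega L(\nabla G)$, where $L$ is smooth near $\nabla\zeta$ and
$$L(\nabla G)=|\nabla f|^2\det\nabla_\zeta G=2+4|\bar\partial G|^2+|\nabla_yG|^2+O(|\nabla G-\nabla\zeta|^3).$$
Variations of $G$ correspond to domain variations of $v$, so
$$\operatorname{div}(\omega\,DL(\nabla G))=0.\tag{7.5}$$
On a small neighborhood, $\mathbb A=D^2L(\nabla G)$ is as close as we wish to $\mathbb A_0=D^2L(\nabla\zeta)$. The equation $\operatorname{div}(\omega\mathbb A_0\nabla\phi)=0$ is (5.3).

The Beurling transform is bounded on $L^2(\omega)$, since $\omega\in A_2$ [CF]. Hence $\int\omega\,\mathbb A_0\nabla\xi\cdot\nabla\xi\ge c\int\omega|\nabla\xi|^2$ for compactly supported $\xi$, and the same holds for nearby coefficients. This provides weighted Caccioppoli inequalities and solvability of the Dirichlet problem.

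We need a linear estimate. Let $0<\mu\le1/2$, and let $\phi\in H^1(\omega)$ solve
$$\operatorname{div}(\omega\mathbb A\nabla\phi)=\operatorname{div}(\omega\mathbf F),\qquad|\nabla^l\mathbf F|\le C_l|\zeta|^{-\mu-l}\quad(l\ge0).$$
For balls centered on $\{\zeta=0\}$, put $\Phi(r)=\int_{B_r}\omega|\nabla\phi|^2$. Compare $\phi$ with the solution of (5.3) having the same trace on $\partial B_r$. The gradient bound in Lemma 5.2 gives, for $s<r$,
$$\Phi(s)\le C\big[(s/r)^{N-1/2}+\|\mathbb A-\mathbb A_0\|_\infty^2\big]\Phi(r)+Cr^{N-1/2-2\mu}.$$
If $\|\mathbb A-\mathbb A_0\|_\infty$ is small in terms of $\mu$, Campanato's iteration lemma [Gi, Chapter III, Lemma 2.1] yields $\Phi(s)\le Cs^{N-1/2-2\mu}$. Interior estimates on balls of radius $|\zeta|/2$ then give
$$|\nabla^{l+1}\phi|\le C_l|\zeta|^{-\mu-l},\qquad l\ge0.\tag{7.6}$$

Fix $k\ge1$. We prove by induction on $j\le k$, on shrinking neighborhoods, that every $y$-derivative $\phi$ of $G$ of order $j$ satisfies (7.6) with $\mu=j/(2k)$.

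Differentiating (7.5) $j$ times in $y$ gives an equation of the above form. For $j=1$ we have $\mathbf F=0$. For $j\ge2$, $\mathbf F$ is a sum of smooth functions of $\nabla G$ multiplied by products of factors $\nabla\partial_y^{j'}G$, with $1\le j'<j$ and total order $j$. So $\mathbf F$ satisfies the required bounds, by the induction hypothesis.

The same bounds justify the last differentiation. Indeed, Caccioppoli's inequality for the $y$-difference quotients of the previous equation shows that $\phi\in H^1_{\rm loc}(\omega)$. The linear estimate now completes the induction.

In particular, $|\nabla\partial_y^jG|\le C|\zeta|^{-1/2}$ for $j\le k$. Thus $\partial_y^jG(\zeta,\cdot)$ converges uniformly as $\zeta\to0$, and $G(0,\cdot)\in C^k$. Since $k$ and the point of $\mathcal J$ were arbitrary, $\mathcal J$ is of class $C^\infty$. ∎
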